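# Superrigidity of solvable S-arithmetic groups over global function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris and Studenmund proved that solvable $S$-arithmetic groups over number fields are superrigid over every local field, and left global fields of positive characteristic open. We treat that case, for all solvable groups and all local target fields. The literal analogue of their theorem is false, for three different reasons. We prove a corrected statement and show that each of the three corrections is necessary.

## 1. Introduction

### Previous results

Let $L$ be a local field. Following [MS], a subgroup $\Gamma$ of a topological group $G$ is *$L$-superrigid* if, for every homomorphism $\alpha:\Gamma\to GL_n(L)$, there are

- a finite-index open subgroup $G_0\le G$ and a finite-index subgroup $\Gamma_0\le\Gamma\cap G_0$,
- a finite normal subgroup $N$ of the group $H$ of $L$-points of the Zariski closure of $\alpha(\Gamma_0)$,
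- a continuous homomorphism $\hat\alpha:G_0\to H/N$ and a compact subgroup $K\le H/N$ centralizing its image,

such that $\alpha(\gamma)N\in\hat\alpha(\gamma)K$ for all $\gamma\in\Gamma_0$.

Let $\Gamma$ be a Zariski-dense $S$-arithmetic subgroup of a solvable group $\mathbf G$ with unipotent radical $\mathbf U$. Write $\mathbf G_S^\Gamma$ for the product of $\Gamma$ with the preimage of the maximal compact subgroup of $\mathbf G^\circ_S/\mathbf U_S$.

Over number fields, Witte [Wi] proved superrigidity for archimedean $L$. Morris and Studenmund [MS] proved that, if $S$ contains a nonarchimedean place, then $\Gamma$ is $L$-superrigid for every $L$. Their ambient group is $\mathbf G_S^\Gamma$, formed after restricting scalars to $\mathbb Q$ and taking the Zariski closure of $\Gamma$. They remark that positive characteristic "seems to be a much more difficult problem".

To my knowledge, the best extension theorem for solvable groups in positive characteristic is that of Lifschitz and Witte [LW]. It extends *automorphisms* of arithmetic lattices in abelian groups, in Heisenberg groups with $p>2$, and in certain two-dimensional unipotent groups. Studenmund [St] described the abstract commensurator of the lamplighter group. Neither result concerns general representations.

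### New results

Throughout, $F$ is a global field of characteristic $p>0$ and $S$ is a finite nonempty set of places. Let $\mathbf G$ be any smooth solvable affine $F$-group, let $\mathbf G_S=\prod_{v\in S}\mathbf G(F_v)$, and let $\Gamma\le\mathbf G(F)$ be $S$-arithmetic. We do not assume that $\Gamma$ is finitely generated or Zariski-dense.

Let $\mathbf U$ be the largest normal $F$-split unipotent subgroup of $\mathbf G^\circ$. It is the unipotent radical when $\Gamma$ is Zariski-dense. The group $\Gamma\mathbf U_S$ is closed in $\mathbf G_S$ and contains $\Gamma$ as a cocompact lattice.

Call $\Gamma$ *regular* if some element of $\Gamma$ acts on $\operatorname{Lie}\mathbf U$ with no root of unity as an eigenvalue. For example, this holds if $\mathbf G$ is a Borel subgroup of a split semisimple group and $|S|\ge2$.

**Theorem A.** *Let $L$ be any local field and $\alpha:\Gamma\to GL_n(L)$ any homomorphism. Let $\mathbf H$ be the identity component of the Zariski closure of $\alpha(\Gamma)$, and let $H=\mathbf H(L)$. There are*

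- *a finite-index open subgroup $G_0\le\Gamma\mathbf U_S$ and a finite-index subgroup $\Gamma_0\le\Gamma\cap G_0$ with $\alpha(\Gamma_0)\subset H$,*
- *a compact central subgroup $N\le H$,*
- *a continuous homomorphism $\hat\alpha:G_0\to H/N$,*
- *a compact subgroup $K\le H/N$, centralized by $\hat\alpha(G_0\cap\mathbf U_S)$ and normalized by $\hat\alpha(G_0)$,*

*such that $\alpha(\gamma)N\in\hat\alpha(\gamma)K$ for all $\gamma\in\Gamma_0$. Moreover:*

1. *If $\Gamma$ is regular, one can take $N=1$.*
2. *One can take $N=K=1$ if $\operatorname{char}L\ne p$. The same holds if some $\alpha(\gamma)$ has no eigenvalue of absolute value $1$ on the Lie algebra of the unipotent radical of $\mathbf H_{\bar L}$.*

For regular groups, the ambient group of [MS] and a commuting error term are recovered after enlarging the representation.

**Theorem B.** *Suppose $\Gamma$ is regular and Zariski-dense, and let $\alpha$ be a finite-dimensional representation of $\Gamma$ over a local field. On some finite-index subgroup $\Gamma_0$, it is a subrepresentation of a finite-dimensional representation $\beta|_{\Gamma_0}\otimes\kappa$. Here $\beta$ is a continuous representation of a finite-index open subgroup of $\mathbf G_S^\Gamma$, and $\kappa$ is a representation of $\Gamma_0$ with relatively compact image.*

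Theorem A differs from $L$-superrigidity in $\mathbf G_S^\Gamma$ in three ways. All three are forced.

**Theorem C.** *For every $p$, Theorem A becomes false, even for Zariski-dense $\Gamma$ in connected $\mathbf G$, after any one of the following changes:*

- *(a) replacing $\Gamma\mathbf U_S$ by $\mathbf G_S^\Gamma$;*
- *(b) requiring $K$ to centralize $\hat\alpha(G_0)$;*
- *(c) requiring $N$ to be finite.*

*This remains so if $N$ is only required to be normal instead of central. In (c), $\alpha$ can be an automorphism of an arithmetic lattice in a four-dimensional unipotent group. Thus the automorphism rigidity of [LW] does not hold for all unipotent groups.*

### Method

We first show that, modulo a central subgroup, a representation of the unipotent part of $\Gamma$ comes from a ring homomorphism to a finite-dimensional algebra. This is a "standard description" in the spirit of Borel–Tits [BT, 8.19] and Rapinchuk [Ra], who study semisimple groups. Such representations extend continuously up to a bounded factor. We then lift the extension through the center by controlling commutator subgroups.

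Both steps rest on Lemma 3.2, which moves scalars from one variable of a polynomial map to another. Identities of this kind for a particular commutator map, and the use of commutator subgroups to extend central homomorphisms, appear in [LW].

## 2. Coordinates

We use the following facts about affine groups over a field of characteristic $p$. A smooth connected unipotent group is *wound* if every morphism from the affine line to it is constant.

- **(F1)** A smooth commutative group killed by $p$ embeds in a vector group [CGP, §B.1].
- **(F2)** A smooth connected unipotent group has a split normal subgroup with wound quotient. Woundness is preserved by separable field extensions [CGP, §B.3]. Over a local field, a wound group has a compact group of points [Oe, VI.1].
- **(F3)** A split commutative unipotent group killed by $p$, with an action of a torus, is equivariantly a product of two vector groups. The action on the first is trivial, and the action on the second is linear without zero weight [CGP, §§B.1, B.4].
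- **(F4)** The group $\mathbf G^\circ/\mathbf U$ is a central extension of a wound unipotent group by a torus [Co, §5].

**Proposition 2.1.** *There are an $F$-torus $\mathbf T\le\mathbf G$, a finitely generated free abelian group $\Delta\le\Gamma$ that is Zariski-dense in $\mathbf T$, a polynomial subring $A=\mathbb F_p[t]\subset F$, and a group scheme $\mathcal U$ over $A$, with the following properties. Put $A_\infty=\mathbb F_p((1/t))$.*

1. *For every commutative $A$-algebra $R$, we have $\mathcal U(R)=R^d=R^{d_1}\times\dots\times R^{d_h}$, with identity $0$ and polynomial group law*
$$(xy)_i=x_i+y_i+c_i(x_1,\dots,x_{i-1},y_1,\dots,y_{i-1}).$$
2. *We have $\mathcal U(A_\infty)=\mathbf U_S$. The group $\Lambda=\mathcal U(A)$ is normalized by $\Delta$, and $\Gamma_1=\Delta\ltimes\Lambda$ is commensurable with $\Gamma$.*
3. *The group $\mathbf T_S$ acts on $\mathbf U_S$ by block diagonal matrices over $A_\infty$, and $\Delta$ acts by matrices over $A$. On each block, either $\Delta$ acts trivially, or some $\delta\in\Delta$ has all its eigenvalues transcendental over $\mathbb F_p$. If $\Gamma$ is regular, there are no trivial blocks.*

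*Proof.* Let $\mathbf T'$ be a maximal $F$-torus of $\mathbf G$. By (F4), $\mathbf Q=\mathbf G^\circ/\mathbf T'\mathbf U$ is wound, so $\mathbf Q_S$ is compact by (F2). The image of $\Gamma\cap\mathbf G^\circ$ in $\mathbf Q_S$ is discrete, hence finite. So $(\Gamma\cap\mathbf T')(\Gamma\cap\mathbf U)$ has finite index in $\Gamma$. By the $S$-unit theorem, $\Gamma\cap\mathbf T'$ is finitely generated. Choose a torsion-free finite-index subgroup $\Delta$ of it with connected Zariski closure $\mathbf T$.

Put $\mathbf U^{(1)}=\mathbf U$. Let $\mathbf U^{(j+1)}$ be generated by $[\mathbf U,\mathbf U^{(j)}]$ and the $p$-th powers in $\mathbf U^{(j)}$. Inductively, each term is generated by images of affine spaces passing through the identity, so it is split by (F2). Refining this series by (F3) gives a $\mathbf T$-stable central series
$$\mathbf U=\mathbf U_1\supsetneq\dots\supsetneq\mathbf U_{h+1}=1.$$
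Each $V_i=\mathbf U_i/\mathbf U_{i+1}$ is a linear representation of $\mathbf T$ that is trivial or has no zero weight.

Each map $\mathbf U_i\to V_i$ has a $\mathbf T$-equivariant section $s_i$, as a morphism of varieties, with $s_i(0)=1$. To construct it, lift successively along $\mathbf U_i/\mathbf U_{j+1}\to\mathbf U_i/\mathbf U_j$. A pointed lift exists because vector-group torsors over affine schemes are trivial. The obstruction to an equivariant one lies in $H^1(\mathbf T,F[V_i]^+\otimes V_j)$, where $F[V_i]^+$ denotes the functions vanishing at $0$. This group vanishes because tori are linearly reductive.

In the coordinates $s_1(x_1)\cdots s_h(x_h)$, the group law has the form in (1) and $\mathbf T$ acts linearly. Rescale the blocks in order, so that the law has coefficients in the ring $\mathcal O_S$ of $S$-integers. The points with coordinates in $\mathcal O_S$ then form an $S$-arithmetic subgroup $\Lambda$ of $\mathbf U$. Replace $\Delta$ by a finite-index subgroup that preserves it.

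By Riemann–Roch, choose $t\in F$ with set of poles $S$. After extracting $p$-th roots, we may assume that $F/\mathbb F_p(t)$ is separable. Then $\mathcal O_S$ is a finite free $A$-module, and $\mathcal O_S\otimes_AA_\infty=\prod_{v\in S}F_v$. Writing the coordinates in an $A$-basis gives $\mathcal U$.

The kernel in $\Delta$ of a nontrivial character of $\mathbf T$ has infinite index, and finitely many such kernels cannot cover $\Delta$. So some $\delta$ has no root of unity as an eigenvalue on any nontrivial block. Its eigenvalues on those blocks are therefore transcendental over $\mathbb F_p$. Finally, a trivial block gives every element of $\Gamma_1$ the eigenvalue $1$ on $\operatorname{Lie}\mathbf U$, which excludes regularity. ∎

Let $\mathcal U_i$ be the subgroup given by $x_1=\dots=x_{i-1}=0$, and let $s_i$ be the inclusion of the $i$-th block. Then
$$s_i(x+y)=s_i(x)\,s_i(y)\,e_i(x,y),\tag{2.1}$$
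where $e_i$ is a polynomial map over $A$ with values in $\mathcal U_{i+1}$. Each $\mathcal U(R)$ has nilpotency class at most $h$ and exponent dividing $p^h$. For $a\in A$ and $x\in\mathcal U(R)$, we write $ax$ for the scalar multiple in $R^d$.

## 3. Moving scalars

A map $f$ between $\mathbb F_p$-vector spaces is *$\mathbb F_p$-polynomial of degree at most $m$* if
$$f(x)=\sum_{j=0}^m Q_j(x,\dots,x)$$
with each $Q_j$ additive in each of its $j$ variables. No continuity or finite-dimensionality is assumed. These maps are closed under composition and bi-additive products, with the usual degree bounds. They include ordinary polynomial maps over commutative $\mathbb F_p$-algebras.

An equivalent condition is that all $(m+1)$-fold differences of $f$ vanish. Indeed, in a basis, Newton's formula expands any $f$ in the products $\prod_b\binom{x_b}{j_b}$ with $0\le j_b<p$. The sum is finite at each point, and the coefficients are iterated differences at $0$. If the $(m+1)$-fold differences vanish, only monomials of degree at most $m$ occur, and these give the $Q_j$. The converse is clear.

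**Lemma 3.1.** *Let $R$ be a commutative $A$-algebra and $\mathfrak n$ an associative $\mathbb F_p$-algebra with $\mathfrak n^m=0$. For every homomorphism $\rho:\mathcal U(R)\to1+\mathfrak n$, the map $\rho-1:R^d\to\mathfrak n$ is $\mathbb F_p$-polynomial. Its degree is bounded in terms of $\mathcal U$ and $m$ alone.*

*Proof.* Use downward induction on $i$, assuming the claim on $\mathcal U_{i+1}(R)$. It suffices to treat $u=\rho\circ s_i-1$. The map $v=\rho\circ e_i-1$ is $\mathbb F_p$-polynomial, and (2.1) gives
$$u(x+y)-u(x)-u(y)=u(x)u(y)+(1+u(x))(1+u(y))v(x,y).$$
Suppose $u$ is $\mathbb F_p$-polynomial of bounded degree modulo $\mathfrak n^j$, which is trivially true for $j=1$. Then the right side is $\mathbb F_p$-polynomial of bounded degree modulo $\mathfrak n^{j+1}$. Hence so is every first difference of $u$, with a uniform bound, and therefore so is $u$. Induction on $j$ finishes the proof. ∎

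**Lemma 3.2.** *For each $m$ there are an integer $r\ge1$ and constants $c_{i,a}\in\mathbb F_p$ $(0\le i<r,\ a\in A)$, almost all zero, with the following property. Let $R$ be a commutative $A$-algebra. Let $w:R^{n_1}\times R^{n_2}\to R^{n_3}$ be given by polynomials over $R$ of degree at most $m$, with $w(x,0)=0$ as a polynomial identity. Let $f$ be an $\mathbb F_p$-polynomial map on $R^{n_3}$ of degree at most $m$. Then*
$$f\bigl(w(t^rx,y)\bigr)=\sum_{i<r}\sum_a c_{i,a}\,f\bigl(w(t^ix,ay)\bigr).\tag{3.1}$$

*Proof.* Split $w$ into bihomogeneous components. Then $f\circ w$ is a sum of terms
$$Q\bigl(w_1(x,y)\otimes\dots\otimes w_j(x,y)\bigr),\qquad 0\le j\le m.$$
Here the tensors are over $\mathbb F_p$, the map $Q$ is additive, and $w_l$ has bidegree $(k_l,m_l)$ with $m_l\ge1$. The tensor power is a module over $A^{\otimes j}=\mathbb F_p[t_1,\dots,t_j]$. Substituting $(t^ix,ay)$ for $(x,y)$ multiplies the tensor by $\mu^i\nu(a)$, where
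$$\mu=\prod_l t_l^{k_l},\qquad \nu(a)=\prod_l a(t_l)^{m_l}.$$

Since $\nu$ is multiplicative, the $\mathbb F_p$-span of its values is a ring. We claim that $\mu$ is integral over this ring. It suffices to show that a valuation ring of $\mathbb F_p(t_1,\dots,t_j)$ containing all $\nu(a)$ contains all $t_l$.

Suppose it does not. Choose a nonconstant $a\in A$ that vanishes at none of the residues of those $t_l$ that lie in the valuation ring. For these $l$, the element $a(t_l)$ is a unit. For the other $l$, it has negative valuation. Since every $m_l\ge1$, the element $\nu(a)$ has negative valuation, a contradiction.

Thus some monic polynomial in $X$, with coefficients in the monoid algebra of $(A,\cdot)$ over $\mathbb F_p$, vanishes under $X\mapsto\mu$, $[a]\mapsto\nu(a)$. Multiply these polynomials over the finitely many possible lists of bidegrees. The product has the form $X^r-\sum c_{i,a}[a]X^i$. It depends only on $m$ and annihilates every tensor above. This gives (3.1). ∎

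Write $\gamma_c$ for the terms of the lower central series, and $[z_1,\dots,z_c]$ for left-normed commutators. These commutators generate $\gamma_c$. Modulo $\gamma_{c+1}$, they are multiplicative in each entry.

**Lemma 3.3.** *For each $c\ge2$ there is a finite set $\Xi\subset\Lambda$ with the following property. Let $R$ be a commutative $A$-algebra, let $i\ne j$, and let $z_1,\dots,z_c\in\mathcal U(R)$ with $z_i$ in the image of $\Lambda$. Modulo $\gamma_{c+1}\mathcal U(R)$, the commutator $[z_1,\dots,z_c]$ lies in the subgroup generated by the $[z_1',\dots,z_c']$ with*
$$z_i'\in\Xi,\qquad z_j'\in\mathcal U(R),\qquad z_l'=z_l\quad(l\ne i,j).$$

*Proof.* Let $\varepsilon_1,\dots,\varepsilon_d$ be the standard basis of $A^d$. Take $\Xi=\{t^k\varepsilon_l:0\le k<r,\ 1\le l\le d\}$, with $r$ chosen below. Let $Q$ be the quotient of $\mathcal U(R)$ by the subgroup generated by $\gamma_{c+1}\mathcal U(R)$ and the listed commutators. This subgroup is normal.

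Let $I$ be the augmentation ideal of $\mathbb F_p[Q]$. The Jennings–Lazard formula [Pa, Ch. 11, §1] states that
$$Q\cap(1+I^m)=\prod_{ap^b\ge m}\gamma_a(Q)^{p^b}.$$
For $m=(h+1)p^h$ the right side is trivial, so $Q$ embeds in $1+I/I^m$. By Lemma 3.1, the map $f:\mathcal U(R)\to I/I^m$, $g\mapsto \bar g-1$, is $\mathbb F_p$-polynomial, with degree bounded in terms of $\mathcal U$ alone.

Let $w(x,y)$ be the commutator with $x$ in position $i$, $y$ in position $j$, and $z_l$ elsewhere. Then $w(x,0)=0$, and the degree of $w$ is bounded in terms of $\mathcal U$ and $c$. So (3.1) holds with an $r$ depending only on $\mathcal U$ and $c$. We use this $r$.

The set $\{x\in\Lambda: f(w(x,y))=0\text{ for all }y\in R^d\}$ is a subgroup containing $\Xi$. By (3.1) and induction, it contains $t^k\varepsilon_l$ for every $k\ge0$. These elements generate $\Lambda$, by the triangular form of the group law. ∎

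## 4. Standard representations

Let $k$ be any field of characteristic $p$. A function $A^r\to k$ is *standard* if, for some nonzero $q\in k[t]$, it is the composite of the natural map $A^r\to(k[t]/(q))^r$ with a polynomial function on this finite-dimensional $k$-vector space. A matrix-valued function is standard if its entries are.

Standard functions form a $k$-algebra and are preserved by precomposition with polynomial maps over $A$. A standard function of $(x,y)$ is a finite sum of products of a standard function of $x$ and a standard function of $y$.

For $\delta\in M_r(A)$, call $f:A^r\to k$ *$\delta$-finite* if the functions $f\circ\delta^i$, $i\ge0$, span a finite-dimensional space. The $\delta$-finite functions form a $k$-algebra.

**Lemma 4.1.** *Suppose all eigenvalues of $\delta\in M_r(A)$ are transcendental over $\mathbb F_p$. Let $E$ be a finite-dimensional space of $\delta$-finite functions $A^r\to k$ that is stable under additive translations. Then every element of $E$ is standard.*

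*Proof.* Let $\mathbf Y\le SL(E)$ be the Zariski closure of the group of translations. Evaluations span $E^*$, so the matrix coefficients of this representation span $E$. Hence $k[\mathbf Y]$ is identified with the algebra of functions generated by $E$, all of which are $\delta$-finite.

The group $\mathbf Y$ is smooth, commutative and killed by $p$. By (F1), $k[\mathbf Y]$ is generated by additive functions. So it suffices to show that an additive $\delta$-finite function $\phi$ is standard.

Extend $\phi$ linearly over $k$ to $k[t]^r$. We have $\phi\circ b(\delta)=0$ for some nonzero $b\in k[X]$. If $\lambda$ is an eigenvalue of $\delta$, then $t$ is algebraic over $\mathbb F_p(\lambda)$, so $\lambda$ is transcendental over $k$. Hence $q=\det b(\delta)\in k[t]$ is nonzero. By the adjugate formula, $\phi$ vanishes on $q\,k[t]^r$. ∎

**Proposition 4.2.** *Let $\alpha:\Gamma_1\to GL_n(k)$ be a homomorphism, and let $\mathfrak E$ be the $k$-span of $\alpha(\Gamma_1)$. The conjugation representation of $\Lambda$ on $\mathfrak E$ is standard. If there are no trivial blocks, then $\alpha|_\Lambda$ is standard.*

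*Proof.* Let $\rho$ be the conjugation representation of $\Gamma_1$ for the first assertion, and let $\rho=\alpha$ for the second. We show by downward induction that $\rho$ is standard on $\mathcal U_i(A)$. Assuming this for $i+1$, it suffices to prove that $g=\rho\circ s_i$ is standard.

By (2.1), $g(x+y)=g(x)g(y)\rho(e_i(x,y))$, and the last factor is standard. So each entry of $g(x+y)$ is a finite sum of products of a function of $x$ and a function of $y$. The translates of the entries of $g$ therefore span a finite-dimensional space $E$.

Suppose the block is nontrivial, and take $\delta$ as in Proposition 2.1. For $b\in A^{d_i}$,
$$g(\delta x+b)=\rho(\delta)\,g(x+\delta^{-1}b)\,\rho(\delta)^{-1}.$$
So $E$ is stable under precomposition with $\delta$, and Lemma 4.1 applies.

Suppose the block is trivial. Then we are proving the first assertion. Fix $b\in A^{d_i}$, and let $E_b$ be the span of the entries of $x\mapsto g(x+b)$. Put
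$$w(x,y)=s_i(x+b)\,y\,s_i(x+b)^{-1}\qquad(y\in\Lambda).$$
Since $s_i(x+b)$ commutes with $\Delta$, the space $E_b$ is exactly the span of the functions
$$f_{\ell,y}(x)=\ell\bigl(\alpha(w(x,y))\bigr),\qquad \ell\in M_n(k)^*,\ y\in\Lambda.$$

The group $\alpha(\Lambda)$ has $p$-power exponent, so it is unitriangular in some basis by Kolchin's theorem. By Lemma 3.1, $\ell\circ\alpha$ is $\mathbb F_p$-polynomial on $\Lambda$, of degree bounded independently of $\ell$. Since $w(x,0)=0$, Lemma 3.2 gives
$$f_{\ell,y}(t^rx)=\sum_{j<r}\sum_a c_{j,a}\,f_{\ell,ay}(t^jx).$$
Thus the finite-dimensional space $\sum_{j<r}E_b\circ t^j$ is stable under precomposition with $t$. Every element of $E=\sum_bE_b$ is therefore $t$-finite. Apply Lemma 4.1 with the scalar matrix $t$. ∎

## 5. Extension modulo a central subgroup

In Sections 5 and 6, $L$ is a local field of characteristic $p$, and $\alpha:\Gamma_1\to GL_n(L)$ is a homomorphism. Let $\mathbf H_1$ and $\mathbf W$ be the Zariski closures of $\alpha(\Gamma_1)$ and $\alpha(\Lambda)$. Both are smooth, and $\mathbf W$ is unipotent.

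**Lemma 5.1.** *There is a smooth $L$-subgroup $\mathbf C\le\mathbf W$, central in $\mathbf H_1$, such that every regular function on $\mathbf W/\mathbf C$ pulls back to a standard function on $\Lambda$. If there are no trivial blocks, then $\mathbf C=1$.*

*Proof.* Let $\mathcal R$ be the Hopf algebra of matrix coefficients of finite-dimensional $L$-representations of $\Lambda$. Equivalently, $f\in\mathcal R$ if $f(xy)$ is a finite sum of products $f'(x)f''(y)$. The standard functions form a Hopf subalgebra $\mathcal S$. Let $\mathcal S^+$ be its augmentation ideal, and put $\mathcal J=\mathcal R\mathcal S^+$.

The group scheme $\mathcal C=\operatorname{Spec}(\mathcal R/\mathcal J)$ is the kernel of the quotient map $\operatorname{Spec}\mathcal R\to\operatorname{Spec}\mathcal S$. A homomorphism from $\operatorname{Spec}\mathcal R$ to an affine group kills $\mathcal C$ if and only if it factors through $\operatorname{Spec}\mathcal S$ [Wa, Chs. 14–15].

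Let $\mathbf C$ be the image of $\mathcal C$ in $\mathbf W$. By Proposition 4.2, $\mathbf C$ centralizes $\mathfrak E$, and hence $\mathbf H_1$. The same proposition gives $\mathbf C=1$ when there are no trivial blocks. Functions on $\mathbf W/\mathbf C$ pull back into $\mathcal S$. It remains to prove smoothness.

Let $s$ be a uniformizer of $L$. Every $L$-valued function has a unique expression $f=\sum_{i=0}^{p-1}s^if_i^p$. Call the $f_i$ its components. Taking components is additive, and
$$(fg)_l=\sum_{i+j=l}f_ig_j+s\sum_{i+j=l+p}f_ig_j.\tag{5.1}$$
It follows that $\mathcal R$ is closed under taking components.

The same is true of $\mathcal S$. By (5.1), it suffices to consider an additive $\phi:A\to L$ whose linear extension kills a nonzero ideal $(q)\subset L[t]$. Write $q=\sum b_jt^j$. Since $q^p\in(q)$, we have $\sum_jb_j^p\phi(t^{pj}x)=0$ for all $x\in A$. Taking components gives $\sum_jb_j\phi_i(t^{pj}x)=0$. So each additive function $\phi_i$ is standard.

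Consequently $\mathcal S^+$ and $\mathcal J$ are closed under taking components. Suppose an element $\sum_if_i\otimes s^{i/p}$ of $(\mathcal R/\mathcal J)\otimes_LL^{1/p}$ has $p$-th power zero. Then $\sum s^if_i^p\in\mathcal J$, so every $f_i\in\mathcal J$. Hence this ring is reduced. By MacLane's criterion, $\mathcal R/\mathcal J$ is geometrically reduced. So is its subalgebra $L[\mathbf C]$, and $\mathbf C$ is smooth. ∎

Embed $\mathbf H_1/\mathbf C$ in some $GL_{n'}$. The homomorphism $\Lambda\to(\mathbf W/\mathbf C)(L)$ has the form $\Phi\circ\iota$. Here $\iota:A\to D=L[t]/(q)$ is applied to each coordinate, $q$ is monic, and $\Phi:D^d\to M_{n'}(L)$ is polynomial over $L$.

Factor $q=q_\infty q_0$ over $L$ into monic polynomials, where the roots of $q_\infty$ have absolute value greater than $1$ and those of $q_0$ have absolute value at most $1$. Correspondingly, $D=D_\infty\times D_0$.

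In $D_\infty$ we have $t^{-j}\to0$, so $A\to D_\infty$ extends to a continuous ring homomorphism $\iota_\infty:A_\infty\to D_\infty$. Since $q_0$ has integral coefficients, the closure $B$ of the image of $A$ in $D_0$ is a compact ring. Put
$$\hat A=A_\infty\times B,$$
and embed $A$ diagonally. Then $\iota$ extends to a continuous ring homomorphism $\hat\iota:\hat A\to D$.

**Lemma 5.2.** *A polynomial function on $D^r$ that vanishes on $\iota(A)^r$ vanishes on $\hat\iota(\hat A)^r$.*

*Proof.* Treating one variable at a time, we may assume $r=1$. The Zariski closure of $\iota(A)$ is a subgroup of the vector group $D$. By (F1), applied to the quotient, it is cut out by additive polynomials. Let $\eta$ be one of them, and put $a_j=\eta(\iota_\infty(t^j),0)$ for $j\in\mathbb Z$.

The polynomial $\eta$ is a linear combination of $p^e$-th powers of coordinates. Hence $(a_j)$ is a matrix coefficient of $j\mapsto M^j$, where $M$ is a direct sum of Frobenius twists of the matrix of $t$ on $D_\infty$. All eigenvalues of $M^{-1}$ have absolute value less than $1$. By Cayley–Hamilton, there is a finite recurrence
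$$a_j=\sum_{i\ge1}b_ia_{j+i}\quad(j\in\mathbb Z),\qquad |b_i|<1.$$

For $j\ge0$ we have $a_j=-\eta(0,t^j)$, which is bounded. Taking the supremum over $j\ge0$ in the recurrence gives $a_j=0$ for $j\ge0$. The recurrence then gives $a_j=0$ for all $j$. By continuity, $\eta$ vanishes on $\iota_\infty(A_\infty)\times0$. Since it also vanishes on $\iota(A)$, it vanishes on $0\times B$. ∎

Put
$$P=\mathcal U(\hat A)=\mathbf U_S\times\mathcal U(B).$$
Since $A$ is discrete and cocompact in $\hat A$, the triangular group law shows that $\Lambda$ is discrete and cocompact in $P$.

Consider $\psi=\Phi\circ\hat\iota$. Multiplicativity, $\Delta$-equivariance, and membership in the closed subvariety $\mathbf W/\mathbf C$ of $M_{n'}$ are polynomial identities that hold on $\Lambda$. By Lemma 5.2 they hold on $P$. Thus
$$\psi:P\to(\mathbf W/\mathbf C)(L)$$
is a continuous $\Delta$-equivariant homomorphism that extends $\alpha|_\Lambda$ modulo $\mathbf C$.

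## 6. Lifting through the center

Define
$$\tilde P=\{(x,g)\in P\times\mathbf W(L):\psi(x)=g\mathbf C\},\qquad \tilde\Lambda=\{(\lambda,\alpha(\lambda)):\lambda\in\Lambda\}.$$
Since $\mathbf C$ is smooth, the map $\mathbf W(L)\to(\mathbf W/\mathbf C)(L)$ is open. So $\tilde P\to P$ is open, with central kernel $C=\mathbf C(L)$. Its image $P_0$ is open and contains $\Lambda$, so it has finite index. The group $\Delta$ acts on $\tilde P$, preserves $\tilde\Lambda$, and fixes $C$ pointwise.

Every compact subset of $\tilde P$ lies in a compact open subgroup. Indeed, $\mathcal U(B)$ is compact, and a unitriangular group over a nonarchimedean local field is exhausted by the compact open subgroups $\{|g_{ij}|\le M^{j-i}\}$.

**Lemma 6.1.** *There is a compact subgroup $\Omega_1\le\tilde P$ with $[\tilde P,\tilde P]\subset\tilde\Lambda\Omega_1$.*

*Proof.* Define $P^*$ in the same way as $\tilde P$, but with $g\in\mathbf W(\bar L)$. As an abstract group, $P^*$ is a nilpotent central extension of all of $P$, and it contains $\tilde P$. For $c\ge2$ and $z_1,\dots,z_c\in P$, let $\langle z_1,\dots,z_c\rangle$ be the commutator of arbitrary lifts to $P^*$.

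Since $\mathbf C$ is central, the commutator morphism $\mathbf W^c\to\mathbf W$ descends to an $L$-morphism $(\mathbf W/\mathbf C)^c\to\mathbf W$. Therefore $\langle z_1,\dots,z_c\rangle$ lies in $\tilde P$, and its $\mathbf W$-component is a polynomial in $\hat\iota(z_1),\dots,\hat\iota(z_c)$. In particular, it depends continuously on the $z_l$.

Fix $c$, and take $\Xi$ from Lemma 3.3. We claim that the conclusion of that lemma holds for the brackets $\langle\cdots\rangle$ on $P$, modulo $\gamma_{c+1}P^*$.

Fix $z_i\in\Lambda$. Apply the lemma over the polynomial ring $A[Z]$ whose variables are the coordinates of the $z_l$ with $l\ne i$. It expresses $[z_1,\dots,z_c]$ as a word in the listed commutators and in commutators of length $c+1$, all with entries in $\mathcal U(A[Z])$. Replace each commutator in this identity by $\langle\cdots\rangle$. The resulting identity holds whenever $Z$ is specialized in $A$, because all lifts can then be taken in $\tilde\Lambda$. By Lemma 5.2, it holds whenever $Z$ is specialized in $\hat A$. This proves the claim.

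Choose a compact set $\Omega\supset\Xi$ with $P=\Lambda\Omega$. Let $X$ be the subgroup of $\gamma_cP^*/\gamma_{c+1}P^*$ generated by the brackets with all entries in $\Lambda$ and the brackets with all entries in $\Omega$.

We show by induction on $|I|$ that $\langle z_1,\dots,z_c\rangle\in X$ whenever $z_l\in\Omega$ for $l\in I$ and $z_l\in\Lambda$ for $l\notin I$. This is clear for $I=\varnothing$. Otherwise, fix $j\in I$ and apply the claim successively to each position $i\notin I$. We are reduced to brackets in which $z_j\in P$ is arbitrary, the entries outside $I$ lie in $\Xi$, and the other entries are unchanged. Write $z_j=\lambda\omega$ with $\lambda\in\Lambda$ and $\omega\in\Omega$. The bracket with $\omega$ in position $j$ has all its entries in $\Omega$. The bracket with $\lambda$ in position $j$ is covered by the case $I\setminus\{j\}$. This completes the induction.

By multiplicativity in each entry, $X$ is the whole group $\gamma_cP^*/\gamma_{c+1}P^*$. Only finitely many $c$ matter. Let $\Omega_1\le\tilde P$ be a compact subgroup containing, for each such $c$, the brackets with entries in the corresponding $\Omega$. Then
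$$\gamma_cP^*\subset\tilde\Lambda\,(\gamma_{c+1}P^*)\,\Omega_1\qquad(c\ge2).$$
Downward induction on $c$ gives $\gamma_2P^*\subset\tilde\Lambda\Omega_1$. ∎

**Proposition 6.2.** *There are a compact subgroup $N_1\le C$ and a continuous homomorphism*
$$\theta:\Delta\ltimes P_0\to\mathbf H_1(L)/N_1$$
*that extends $\alpha$ modulo $N_1$ and maps $P_0$ into $\mathbf W(L)/N_1$.*

*Proof.* Let $J=\Delta\ltimes\tilde P$. Choose a compact set $\Omega_2$ with $\tilde P=\tilde\Lambda\Omega_2C$.

Modulo $[\tilde P,\tilde P]$, the group $[J,J]$ is generated by the images of the homomorphisms $x\mapsto[\delta,x]$ on $\tilde P$, where $\delta$ runs through a finite generating set of $\Delta$. The map $x\mapsto[\delta,x]$ kills $C$, sends $\tilde\Lambda$ into $\tilde\Lambda$, and sends $\Omega_2$ to a compact set. Together with Lemma 6.1, this gives a compact open subgroup $\Omega_3\le\tilde P$ with
$$\Omega_2\subset\Omega_3,\qquad [J,J]\subset\tilde\Lambda\Omega_3.$$
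Hence
$$Y=\tilde\Lambda\Omega_3=\tilde\Lambda\,[J,J]\,\Omega_3$$
is an open subgroup of $\tilde P$. It is normal in $J$ and maps onto $P_0$.

The kernel $N_1=Y\cap C$ of $Y\to P_0$ is compact. Indeed, if $(\lambda,\alpha(\lambda))\Omega_3$ meets $C$, then $\lambda$ lies in the compact image of $\Omega_3$ in $P$. Only finitely many $\lambda\in\Lambda$ do so.

The second projection now gives a continuous $\Delta$-equivariant homomorphism
$$P_0\cong Y/N_1\to\mathbf W(L)/N_1.$$
It extends $\alpha|_\Lambda$ modulo $N_1$, because $\tilde\Lambda\subset Y$. Combine it with $\alpha|_\Delta$ to obtain $\theta$. ∎

## 7. Proofs of Theorems A and B

### The case $\operatorname{char}L\ne p$

The linear group $\alpha(\Gamma\cap\Lambda)$ has finite exponent that is invertible in $L$, so it is finite by Burnside's theorem. Let $\Lambda_0=\Lambda\cap\ker\alpha$ and $\Delta_0=\Delta\cap\alpha^{-1}(H)$. Let $K_T$ be the maximal compact subgroup of $\mathbf T_S$. It is open and meets $\Delta$ trivially.

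Extend $\alpha|_{\Delta_0}$ to $\Delta_0K_T\mathbf U_S$ by making it trivial on $K_T\mathbf U_S$. This continuous homomorphism agrees with $\alpha$ on $\Delta_0\Lambda_0$. It proves both theorems in this case.

### Theorem A for $\operatorname{char}L=p$

Let $\alpha_1$ be the representation of $\Gamma_1$ induced from $\alpha|_{\Gamma\cap\Gamma_1}$. Its restriction to $\Gamma\cap\Gamma_1$ contains $\alpha$ as a subrepresentation. Apply Sections 5 and 6 to $\alpha_1$.

Restriction to that subrepresentation gives a surjection of algebraic groups $\mathbf H_1^\circ\to\mathbf H$. Let $N\le H$ be the image of $N_1\cap\mathbf H_1^\circ(L)$. It is compact and central. On the $\theta$-preimage of $\mathbf H_1^\circ(L)N_1/N_1$, the map $\theta$ induces a continuous homomorphism $\theta'$ to $H/N$.

This preimage is an open normal subgroup of finite index in $\Delta\ltimes P_0$. Let $\Delta_0$, $U_0$ and $B_0$ be its intersections with $\Delta$, $\mathbf U_S$ and $\mathcal U(B)$. Set
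$$G_0=\Delta_0U_0,\qquad \hat\alpha=\theta'|_{G_0},\qquad K=\theta'(B_0).$$
The group $B_0$ is compact, commutes with $U_0$, and is normalized by $\Delta_0$. So $K$ has the required properties.

Let $\Gamma_0$ consist of the $\gamma\in\Gamma\cap\Gamma_1$ that satisfy $\alpha_1(\gamma)\in\mathbf H_1^\circ(L)$ and whose image in $\Delta\ltimes P$ lies in $\Delta_0\ltimes(U_0\times B_0)$. This subgroup has finite index. The image of $\gamma\in\Gamma_0$ is the product of $\gamma\in G_0$ and an element of $B_0$. Hence $\alpha(\gamma)N\in\hat\alpha(\gamma)K$.

If $\Gamma$ is regular, then $\mathbf C=1$, so $N=1$. This proves (1).

For (2), let $K'\le H$ be the preimage of $K$. It is compact and normalized by $\alpha(\Gamma_0)$. By construction it consists of unipotent elements, so it lies in the unipotent radical $\mathbf H_u$ of the connected solvable group $\mathbf H_{\bar L}$.

Replace the given $\gamma$ by a power, so that $\gamma\in\Gamma_0$ and $g=\alpha(\gamma)$ generates a Zariski-dense subgroup of a torus. Split this torus over a finite extension of $L$ with normalized valuation $v$. Define a cocharacter $\mu$ by $\langle\chi,\mu\rangle=v(\chi(g))$ for all characters $\chi$.

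An element of $K'$ has a bounded orbit under conjugation by $\langle g\rangle$. The weight decomposition of $M_n$ shows that it commutes with $\mu$. The centralizer of $\mu$ in $\mathbf H_u$ is smooth and connected [CGP, §2.1], and its Lie algebra is zero by hypothesis. Thus $K'=1$. ∎

### Theorem B for $\operatorname{char}L=p$

By inducing as above, we may assume that $\alpha$ is defined on $\Gamma_1$. Zariski density gives $\mathbf G^\circ=\mathbf T\ltimes\mathbf U$, so $G'=\Delta K_T\mathbf U_S$ is open of finite index in $\mathbf G_S^\Gamma$. Regularity gives $\mathbf C=1$, so $\psi:P\to GL_n(L)$ extends $\alpha|_\Lambda$.

Let $\mathcal F_\infty$ be the space of functions on $\mathbf U_S=A_\infty^d$ that are polynomials in $\iota_\infty(x)\in D_\infty^d$. Let $\mathcal F_0$ be the space of restrictions to $B^d$ of polynomials on $D_0^d$.

The group $G'$ acts on $\mathbf U_S$, with $\mathbf U_S$ acting by left translation and $\Delta K_T$ by conjugation. These maps are polynomial over $A_\infty$, of bounded degree, with coefficients depending continuously on the group element. So $\mathcal F_\infty$ is a union of continuous finite-dimensional representations of $G'$.

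Similarly, $\Gamma_1$ acts on $B^d$ by polynomial maps of bounded degree with coefficients in the compact ring $B$. So $\mathcal F_0$ is a union of finite-dimensional representations of $\Gamma_1$ with relatively compact image.

Let $V$ be $L^n$, with $G'$ acting through $G'\to\Delta\xrightarrow{\alpha}GL_n(L)$. For $v\in L^n$, put $f_v(x)=\psi(x^{-1})v$. Then $f_v\in\mathcal F_\infty\otimes\mathcal F_0\otimes V$, and $v\mapsto f_v$ is injective. For $\lambda\in\Lambda$ and $\delta\in\Delta$,
$$f_{\alpha(\lambda)v}(x)=f_v(\lambda^{-1}x),\qquad f_{\alpha(\delta)v}(x)=\alpha(\delta)f_v(\delta^{-1}x\delta).$$
Hence $\alpha$ embeds in $(E_\infty\otimes V)\otimes E_0$ for some finite-dimensional invariant subspaces $E_\infty\subset\mathcal F_\infty$ and $E_0\subset\mathcal F_0$. Take $\beta=E_\infty\otimes V$ and $\kappa=E_0$. ∎

## 8. Proof of Theorem C

Let $F=\mathbb F_p(t)$. In each example, suppose that $G_0,\Gamma_0,N,\hat\alpha,K$ exist as in the modified statement, with $N$ compact and normal. The preimage $K'\le H$ of $K$ is then compact, contains $N$, and is normalized by $\alpha(\Gamma_0)$.

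For (a) and (b), take
$$S=\{0,\infty\},\qquad \mathbf G=\mathbb G_m\ltimes\mathbb G_a,\qquad \Gamma=\langle t^p\rangle\ltimes\mathbb F_p[t^{\pm1}].$$
Thus $\Gamma$ has index $p$ in the lamplighter group. The group $\Gamma_0$ contains some $t^m$ with $m>0$ and $p\mid m$, and a finite-index subgroup $\Lambda_0$ of $\mathbb F_p[t^{\pm1}]$. Since $G_0$ is open and contains $t^m$, it contains $\mathbf U_S=F_0\times F_\infty$.

### (a) The ambient group cannot be enlarged

Let $L=F_0$. Define $\alpha(a,u)=(a,u')\in L^\times\ltimes L=H$, where $u'=du/dt$. This is a homomorphism because $a'=0$.

Conjugation by powers of $\alpha(t^m)$ shows that $K'\subset L^\times$. Conjugation by a nonzero translation in $\alpha(\Lambda_0)$ then gives $K'=1$. So $\hat\alpha$ extends $\alpha|_{\Gamma_0}$ exactly.

Since $\mathbf U_S$ has exponent $p$, the restriction of $\hat\alpha$ to it is a continuous additive map $\phi:F_0\times F_\infty\to L$. It satisfies $\phi(t^mx)=t^m\phi(x)$. For $x\in F_\infty$ we have $\phi(x)=t^{mj}\phi(t^{-mj}x)\to0$ as $j\to\infty$. So $\phi$ vanishes on $F_\infty$.

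On $F_0$, the map $x\mapsto\phi(x)-x'$ is $\mathbb F_p((t^m))$-linear. It vanishes on the closure of $\Lambda_0$, which has finite index, so it is zero. Thus $F_0\cap\ker\hat\alpha=\mathbb F_p((t^p))$, and this subgroup must be normal in $G_0$.

If $G_0$ is open in $\mathbf G_S^\Gamma$, it contains $(1+t^{pj+1},1)\in F_0^\times\times F_\infty^\times$ for large $j$. This element does not preserve $\mathbb F_p((t^p))$, a contradiction.

### (b) The error need not commute with the torus

Let $L=\mathbb F_p((s))$ and $(\lambda_1,\lambda_2,\lambda_3)=(s,\ s(1+s),\ 1+s)$. Define an affine action $\alpha$ on $L^3$ as follows. The element $t^j$ of the torus acts by $\operatorname{diag}(\lambda_1^j,\lambda_2^j,\lambda_3^j)$, and $u\in\mathbb F_p[t^{\pm1}]$ acts by translation by $(u(\lambda_1),u(\lambda_2),u(\lambda_3))$.

Since $s$ and $1+s$ are multiplicatively independent, $H$ contains the torus $\{\operatorname{diag}(a,ab,b):a,b\in L^\times\}$. All linear parts of elements of $H$ lie in this torus.

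Both $u(\lambda_1)$ and $u(\lambda_2)$ are unbounded on $\Lambda_0$. Taking commutators with $\alpha(\Lambda_0)$ shows that every element of $K'$ has $a=ab=1$. So $K'$ consists of translations. Since $N$ is compact and normalized by the torus, $N=1$.

The element $\hat\alpha(t^m)$ has the same linear part as $\alpha(t^m)$, so it centralizes no nonzero translation. If it centralizes $K$, then $K=1$.

In that case $u\mapsto u(1+s)$ extends from $\Lambda_0$ to a continuous additive map $\phi:F_0\times F_\infty\to L$ with $|\phi(t^mx)|=|\phi(x)|$. Each factor is contracted by $t^m$ or by $t^{-m}$, so $\phi=0$. This contradicts the injectivity of $u\mapsto u(1+s)$.

### (c) The subgroup $N$ need not be finite

Take $S=\{\infty\}$, $A=\mathbb F_p[t]$ and $L=A_\infty$. Define
$$\pi(z_1,z_2)=z_1^p+tz_2^p+z_2,\qquad \tau(z_1,z_2)=(z_2,z_1).$$
Since $|z_1^p+tz_2^p|=\max(|z_1|^p,|t||z_2|^p)$, the additive map $\pi:L^2\to L$ is proper, and it is injective on $A^2$.

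By the implicit function theorem, its kernel $E\subset L^2$ contains arbitrarily small nonzero elements. A small element $e\in E$ satisfies $|e_2|=|e_1|^p$. So $\tau e\notin E$ for small nonzero $e\in E$. The values $\pi(\tau e)$ are then nonzero and tend to $0$ with $e$. Hence $\pi\circ\tau$ has infinite image on every neighborhood of $0$ in $E$.

Let $\mathbf G=\mathbf U$ be $\mathbb A^2\times\mathbb A^1\times\mathbb A^1$ with the law
$$(x,y,z)(x',y',z')=\bigl(x+x',\ y+y',\ z+z'+\pi(y'x)\bigr),$$
and let $\Gamma=\mathbf U(A)$. Choose an additive complement $V$ with $A=\pi(A^2)\oplus V$. Then
$$\alpha\bigl(x,y,\pi(z)+v\bigr)=\bigl(\tau x,\ y,\ \pi(\tau z)+v\bigr)\qquad(z\in A^2,\ v\in V)$$
is an automorphism of $\Gamma$. View it as a homomorphism to $H=\mathbf U(L)$.

A noncentral element of $H$ has unbounded commutators with $\alpha(\Gamma_0)$. So $K'$ lies in the center, which we identify with $L$. Put
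$$X_0=\{x:(x,0,0)\in G_0\},\quad X_1=\{x:(x,0,0)\in\Gamma_0\},\quad Y_1=\{y:(0,y,0)\in\Gamma_0\}.$$
For $x\in X_0$, let $\phi(x)\in L^2$ be the first component of $\hat\alpha(x,0,0)$. The map $\phi$ is continuous and equals $\tau$ on $X_1$. Taking commutators gives
$$\hat\alpha\bigl(0,0,\pi(yx)\bigr)=\pi\bigl(y\phi(x)\bigr)+N\qquad(x\in X_0,\ y\in Y_1).\tag{8.1}$$

Fix a nonzero $y_1\in Y_1$, and let $x\in X_0$. The group $y_1X_1$ is cocompact in $L^2$. So, as $y\to\infty$ in $Y_1$, we can choose $z\in y_1X_1$ with $z/y\to x$. Eventually $z/y\in X_0$. Comparing (8.1) for the pairs $(z/y,y)$ and $(z/y_1,y_1)$ gives
$$y\,\phi(z/y)-\tau z\in\pi^{-1}(N).$$
The set $\pi^{-1}(N)$ is compact. Dividing by $y$ and passing to the limit gives $\phi(x)=\tau x$.

Finally, apply (8.1) to $(e/y_1,y_1)$ for small $e\in E$. It gives $\pi(\tau e)\in N$, so $N$ is infinite. In particular, the automorphism $\alpha$ does not virtually extend to a continuous homomorphism on a finite-index open subgroup of $\mathbf U(L)$. ∎
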